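\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Exact synthesis of all-to-all optical forces]
{Exact synthesis of all-to-all optical forces with narrow-band illumination: sharp limits on bandwidth and intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles trapped along a waveguide and lit from the side exert forces on each other which are fixed by the spectrum of the light. This has been proposed as a route to almost arbitrary all-to-all interactions, but intensities cannot be negative, and existing designs for a few particles span octaves. Here we show that the amplitude and phase of the force in every pair can be set independently and exactly, using non-negative intensities in an arbitrarily narrow band. We also determine the cost. For $N$ weakly coupled particles on a length $L$ and a band of wave numbers of width $B$, full control becomes possible at $BL=(1+o(1))\,2\pi N^2$. Controlling $r$ Taylor coefficients per pair multiplies this threshold by $r$. Over a wide range above threshold, the least total intensity for Gaussian random couplings is $(1+o(1))\,N/\sqrt{2\ln(BL/N^2)}$ times the root-mean-square coupling. Both lower bounds hold for all trap positions and all spectra, and both are attained by frequency combs.
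\end{abstract}

\section{Introduction}\label{intro}

Cold atoms can be held in the evanescent field of an optical nanofiber~\cite{vetsch}, where guided photons connect them over long distances. Under transverse illumination the waves which different particles scatter into the fiber interfere. The resulting forces oscillate with distance and can order the particles~\cite{chang,griesser}.

Holzmann, Sonnleitner and Ritsch~\cite{hsr18} showed that for weak coupling the pair force is the cosine transform of the pump spectrum. They concluded that almost any force law can be synthesized, and proposed a simulator with almost arbitrary all-to-all couplings. Two obstacles remain. The Fourier coefficients are intensities and cannot be negative, whereas the rectangular force of~\cite{hsr18} needs $I_3=-I_1/3$. Most of the examples also extend over several octaves. In a later paper~\cite{hsr21} the same authors addressed individual pairs through their different distances. They found positive intensities case by case for three and six particles, with wave numbers spread over factors of $3.8$ and $5.3$, and left open whether such wide spectra can be avoided.

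Similar questions arise elsewhere. Colloidal potentials can be shaped with random light~\cite{bruegger}, and their dependence on the positivity constraint has been explored numerically~\cite{muster}. Multi-tone drives in a field gradient program spin couplings~\cite{hung,periwal}. Sets with distinct differences, known as Sidon sets or Golomb rulers, are used in a photonic Ising machine whose spins sit on a pixel grid and whose Fourier weights may have either sign~\cite{li}. Hamiltonian engineering with local pulses leads to related linear programs with non-negative weights~\cite{bassler,friese}. To our knowledge, the least bandwidth and the least intensity needed for all-to-all control by spectral shaping have not been determined.

In this work we find both, including their leading constants. They depend on the band width $B$ and the chain length $L$ through
\begin{equation}
T=\frac{BL}{2\pi},
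\end{equation}
the number of spectral lines which the chain can resolve. Section~\ref{model} introduces the model. In section~\ref{threshold} we show that full control of $N$ particles sets in at $T=(1+o(1))N^2$. In section~\ref{intensity} we show that the optimal total intensity for random couplings is $(1+o(1))N/\sqrt{2\ln(T/N^2)}$, and we construct a spectrum which reaches it.

\section{Model}\label{model}

We use the model of~\cite{hsr18}. Point particles with scalar polarizability move along a waveguide and all see the same pump amplitude and phase. Reflection of guided light by the particles is neglected, as are retardation and beat notes between spectral components. The forces are then pairwise. In a pair at distance $d$ the left particle feels
\begin{equation}\label{force}
F_{\rm pair}(d)={\rm Re}\,g(d),\qquad g(d)=\int e^{ikd}\,d\mu(k),
\end{equation}
and the right particle feels the opposite force. The spectrum $\mu$ is a finite non-negative measure on the guided wave numbers $k$. We measure intensities in units of force, so a line of intensity $I$ contributes $I\cos(kd)$. The total intensity is $P=\int d\mu=F_{\rm pair}(0)$. Throughout, $y_+=\max(y,0)$.

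\subsection{Two-particle forces from non-negative spectra}

Since $|F_{\rm pair}(d)|\le F_{\rm pair}(0)$, not every symmetric function is a possible force. With unlimited bandwidth, an elementary argument removes this restriction away from contact. Let $f$ be twice continuously differentiable on $[d_0,d_1]$ with $d_0>0$, and extend it to an even, compactly supported function of the same smoothness. Its Fourier transform is real and obeys $|\hat f(k)|\le{\rm const}/(1+k^2)$. The function $\chi(d)=(1-|d|/d_0)_+^2$ has the transform
\begin{equation}
\hat\chi(k)=\frac{4(kd_0-\sin kd_0)}{k^3d_0^2},
\end{equation}
which exceeds a positive multiple of $1/(1+k^2)$. For large $C$ the spectrum $d\mu=\pi^{-1}(\hat f+C\hat\chi)\,dk$ on $k>0$ is therefore non-negative. It gives $F_{\rm pair}=f+C\chi$, which equals $f$ on $[d_0,d_1]$.

Real sources have a finite band. From now on $\mu$ is confined to $|k-k_c|\le B/2$ around a central wave number $k_c>B/2$.

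\subsection{Extension to many trapped particles}

Let $N\ge3$ traps sit at $x_1<\dots<x_N$, with $x_N-x_1\le L$ and distances $d_{jl}=|x_l-x_j|$. We call $G_{jl}=g(d_{jl})$ the coupling of the pair $j<l$. The couplings contain
\begin{equation}
K=N(N-1)
\end{equation}
real parameters. They are the local amplitudes and phases of the forces, because \eref{force} gives
\begin{equation}
\left|F_{\rm pair}(d_{jl}+\Delta)-{\rm Re}\left(G_{jl}e^{ik_c\Delta}\right)\right|\le PB|\Delta|/2 .
\end{equation}
For $B/k_c\to0$ at bounded $P$, the potential for displacements $\Delta_j$ from the traps thus becomes
\begin{equation}
U_{\rm tot}=\frac1{k_c}\sum_{j<l}|G_{jl}|\sin\left[k_c(\Delta_l-\Delta_j)+\arg G_{jl}\right].
\end{equation}
This is an XY model with a separate strength and phase on each bond.

We call an arrangement of traps \emph{programmable to order $r$} if non-negative spectra in the band can give arbitrary complex values to $g,g',\dots,g^{(r-1)}$ at all $d_{jl}$ simultaneously. Order one means that all $G_{jl}$ are free. At order $r$ each pair can be given its own force law, with an arbitrary Taylor polynomial of degree $r-1$. Our lower bounds refer to this control of both amplitude and phase.

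\section{Bandwidth needed for arbitrary couplings}\label{threshold}

Let $T_c(N,r)$ be the infimum of the values of $T$ for which some arrangement is programmable to order $r$. We will show that
\begin{equation}\label{resultone}
N^2-N^{3/2}\sqrt{4+2\ln N}\;\le\;\frac{T_c(N,r)}{r}\;\le\;q^2+q+1
\end{equation}
for every prime power $q\ge N-1$. By the prime number theorem we may take $q=(1+o(1))N$. Hence $T_c(N,r)=(1+o(1))\,rN^2$, uniformly in $r$.

\subsection{Frequency combs which give full control}\label{comb}

Set $Q=q^2+q+1$. By Singer's theorem~\cite{singer} there are $q+1$ residues modulo $Q$ whose differences take each non-zero value exactly once. Choose any $N$ of them, $0\le s_1<\dots<s_N<Q$, and use the traps and lines
\begin{equation}\label{design}
x_j=\frac{2\pi r}{B}s_j,\qquad k_t=k_c-\frac B2+\frac{Bt}{rQ},\qquad t=0,\dots,r(Q-1).
\end{equation}
The lines lie in the band, and the traps fit into the length $L$ if $T\ge rQ$. With line intensities $I_t$ we have
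\begin{equation}
g(d)=e^{i(k_c-B/2)d}\,W\big(e^{iBd/(rQ)}\big),\qquad W(z)=\sum_tI_tz^t .
\end{equation}
Prescribing $g,\dots,g^{(r-1)}$ at $d_{jl}$ is thus equivalent to prescribing $W,\dots,W^{(r-1)}$ at $z_{jl}=e^{2\pi i(s_l-s_j)/Q}$. We also prescribe the conjugate data at $z_{jl}^*$.

These $K$ nodes are distinct and differ from $1$. Hermite interpolation gives a unique polynomial $W_0$ of degree less than $rK\le r(Q-1)$ with these data. Its coefficients are real, since $W_0(z^*)^*$ solves the same problem. Now take
\begin{equation}
W(z)=W_0(z)+C\,(1+z+\dots+z^{Q-1})^r .
\end{equation}
The added polynomial has a zero of order $r$ at every node, and all its coefficients up to degree $r(Q-1)$ are positive. For large $C$ all intensities are therefore non-negative while the data are unchanged. This proves the upper bound in \eref{resultone}.

For $r=1$ the solution has a closed form. Summing geometric series over the comb gives, for $j<l$ and $j'<l'$,
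\begin{equation}\label{orth}
\fl \sum_te^{ik_td_{jl}}=0,\qquad\sum_te^{ik_t(d_{jl}+d_{j'l'})}=0,\qquad
\sum_te^{ik_t(d_{jl}-d_{j'l'})}=Q\,\delta_{jj'}\delta_{ll'} .
\end{equation}
Any couplings are therefore produced by
\begin{equation}\label{linear}
I_t=\frac1Q\Big(P+2\,{\rm Re}\sum_{j<l}G_{jl}e^{-ik_td_{jl}}\Big),
\end{equation}
and $P=2\sum_{j<l}|G_{jl}|$ always suffices to make these intensities non-negative.

For tightly trapped particles one wants to fix the static force and the spring constant of each pair~\cite{hsr21}. If $B<k_c$, any spectrum on the $r=1$ comb can be adapted to this task at no cost in intensity. We share each $I_t$ between $k_t$ and the line $k_t\pm B$ on the other side of $k_c$, with weights whose mean wave number is $k_c$. This doubles the band. Since $Bd_{jl}$ is a multiple of $2\pi$, it leaves $G_{jl}$ unchanged and gives exactly
\begin{equation}\label{spring}
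F_{\rm pair}(d_{jl})={\rm Re}\,G_{jl},\qquad F_{\rm pair}'(d_{jl})=-k_c\,{\rm Im}\,G_{jl}.
\end{equation}

As an example take six particles with $s_j=0,1,3,8,12,18$, $Q=31$ and $B=k_c/100$. At most 62 lines in a band of relative width $2\%$ then set all 15 forces and all 15 spring constants to any desired values. The six-particle design of~\cite{hsr21} spans a factor $5.3$ in wave number and omits the static forces. The price of the narrow band is a chain of 1800 guided wavelengths instead of about two.

\subsection{A lower bound for all trap positions}

Counting parameters does not give a lower bound. Exponentials with distinct $d_{jl}$ are linearly independent on any band, so signed spectra would give full control at every $T>0$. The threshold is a consequence of positivity.

Consider any arrangement which is programmable to order $r$. Its distances must be distinct. Adding the spectra for a non-zero target and for its negative gives a spectrum with $P>0$ whose $g$ has a zero of order at least $r$ at every $d_{jl}$. The envelope $\tilde g(z)=e^{-ik_cz}g(z)/P$ is an entire function, and positivity implies
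\begin{equation}
\tilde g(0)=1,\qquad|\tilde g(z)|\le e^{B|{\rm Im}\,z|/2}.
\end{equation}
Since $\tilde g(-d)=\tilde g(d)^*$ for real $d$, it has the same zeros at $-d_{jl}$. Jensen's formula on a circle of radius $R=\epsilon L$ then yields
\begin{equation}\label{jensen}
r\sum_{j\ne l}\Big(\ln\frac R{d_{jl}}\Big)_+\le\frac1{2\pi}\int_0^{2\pi}\ln|\tilde g(Re^{i\theta})|\,d\theta\le\frac{BR}\pi=2\epsilon T,
\end{equation}
where the sum runs over ordered pairs.

We bound the left side with the window count of Erd\H{o}s and Tur\'an~\cite{et}. Let $n(x)$ be the number of traps in $[x,x+y]$. It vanishes outside an interval of length $L+y$, and satisfies $\int n\,dx=Ny$ and $\int n^2dx=\sum_{j,l}(y-d_{jl})_+$. For $0<y\le R$ the Cauchy--Schwarz inequality gives
\begin{equation}
D(y):=\sum_{j\ne l}\Big(1-\frac{d_{jl}}y\Big)_+\ge\beta y-N,\qquad\beta=\frac{N^2}{L+R}.
\end{equation}
Direct integration shows that $(\ln(R/d))_+=(1-d/R)_++\int_0^R(1-d/y)_+\,dy/y$. Using $D\ge0$ and $\beta R\le N^2$ we obtain
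\begin{equation}
\sum_{j\ne l}\Big(\ln\frac R{d_{jl}}\Big)_+\ge D(R)+\int_{R/N}^RD(y)\frac{dy}y\ge2\beta R-N(2+\ln N).
\end{equation}
As $\beta R\ge N^2\epsilon(1-\epsilon)$, comparison with \eref{jensen} gives
\begin{equation}
\frac Tr\ge N^2(1-\epsilon)-\frac{N(2+\ln N)}{2\epsilon}.
\end{equation}
The choice $\epsilon^2=(2+\ln N)/(2N)$ is the lower bound in \eref{resultone}. Neither irregular trap positions nor continuous spectra can thus improve on the comb at leading order.

\section{Intensity needed for arbitrary couplings}\label{intensity}

We now set $r=1$ and ask for the least total intensity $P_{\min}(G)$ which produces the couplings $G$ exactly, with $P_{\min}=\infty$ if no spectrum does. To describe a typical target we draw the $G_{jl}$ as independent circular complex Gaussians with $\EE|G_{jl}|^2=1$. This is a fully connected spin glass, and it weights all directions in coupling space equally. The traps are fixed before the target is drawn.

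Let $N\to\infty$ with
\begin{equation}\label{range}
\frac{\ln(T/N^2)}{\ln\ln N}\to\infty,\qquad\ln T\le N^{1/7},
\end{equation}
which includes $T=N^a$ for every fixed $a>2$. We will show that
\begin{equation}\label{resulttwo}
\inf_{x_1,\dots,x_N}\EE\,P_{\min}(G)=(1+o(1))\,\frac{N}{\sqrt{2\ln(T/N^2)}} .
\end{equation}
An analogous law is known for minimum $\ell_1$-norm interpolation with a matrix of independent Gaussian entries~\cite{wang}. That result does not apply here, since the $N$ positions determine all entries $e^{ikd_{jl}}$ and $k$ is continuous.

We identify $\mathbb C^{K/2}$ with $\mathbb R^K$, with scalar product $\langle Y,Z\rangle={\rm Re}\sum_{j<l}Y_{jl}^*Z_{jl}$. Then $X=\sqrt2\,G$ has the standard Gaussian distribution $\gamma$, and $u(k)=\sqrt{2/K}\,(e^{ikd_{jl}})_{j<l}$ is a unit vector. A spectrum produces $G$ if and only if
\begin{equation}\label{constraint}
X=\sqrt K\int u(k)\,d\mu(k).
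\end{equation}

\subsection{A lower bound for all spectra}\label{lower}

Fix any trap positions and consider the closed symmetric convex set
\begin{equation}
\cC=\{Y:\ |\langle Y,u(k)\rangle|\le\tau\ \mbox{for all $k$ in the band}\}.
\end{equation}
By \eref{constraint}, every $Y\in\cC$ gives $P_{\min}\ge\langle X,Y\rangle/(\tau\sqrt K)$. We take for $Y$ the point of $\cC$ nearest to $X$, an idea borrowed from discrepancy theory~\cite{gluskin,rothvoss}.

The process $p(k)=\langle X,u(k)\rangle$ is stationary and Gaussian, with unit variance and $\EE\,p'^2\le L^2$. By Rice's formula~\cite{rice}, its mean number of upcrossings of $\tau$ per unit $k$ is $(\EE\,p'^2)^{1/2}e^{-\tau^2/2}/2\pi$. Divide the band into $\lceil T\rceil$ intervals of length at most $2\pi/L$. On one interval $|p|$ can exceed $\tau$ only by starting above it or by leaving $[-\tau,\tau]$ upwards or downwards. Each of these three events has probability at most $e^{-\tau^2/2}$.

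The Gaussian correlation inequality~\cite{royen} states that $\gamma(\cC_1\cap\cC_2)\ge\gamma(\cC_1)\gamma(\cC_2)$ for closed symmetric convex sets. For $0<\epsilon<1$ we choose $e^{\tau^2/2}=6+12\lceil T\rceil/(\epsilon^2K)$. Using $1-y\ge e^{-2y}$ for $0\le y\le1/2$, we get
\begin{equation}
\gamma(\cC)\ge\big(1-3e^{-\tau^2/2}\big)^{\lceil T\rceil}\ge e^{-\epsilon^2K/2}.
\end{equation}
Talagrand's transport inequality~\cite{talagrand}, applied to $\gamma$ conditioned on $\cC$, gives $\EE|X-Y|^2\le-2\ln\gamma(\cC)\le\epsilon^2K$. Since $\langle X,Y\rangle\ge|X|^2-|X||X-Y|$, it follows that $\EE\langle X,Y\rangle\ge(1-\epsilon)K$. For all $N$, all $T$ and all positions we therefore have
\begin{equation}\label{lowerbound}
\EE\,P_{\min}\ge\frac{(1-\epsilon)\sqrt K}{\sqrt{2\ln\left[6+12\lceil T\rceil/(\epsilon^2K)\right]}} .
\end{equation}
With $\epsilon=1/\ln(T/N^2)$ this is the lower half of \eref{resulttwo}. For this choice $|X|^2/K\to1$ and $|X-Y|^2/K\to0$ in probability, so the asymptotic bound also holds for all but a vanishing fraction of targets.

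\subsection{A spectrum which attains the bound}\label{upper}

The comb \eref{linear} spends its intensity on a flat background which exerts no force. It is better to light only the lines whose pattern $u(k_t)$ has an unusually large overlap with the target, and then to correct the remaining error. We assume \eref{range} and take $N$ large.

\subsubsection{Trap positions}

Let $q$ be the largest prime with $Q=q^2+q+1\le T$. Bertrand's postulate gives $Q\ge T/4$, so that $q\ge N$. We use \eref{design} with $r=1$, and choose the $s_j$ such that the structure factor $S_t=\sum_je^{2\pi its_j/Q}$ obeys
\begin{equation}\label{structure}
|S_t|\le3\sqrt{N\ln4Q}\qquad(t=1,\dots,Q-1).
\end{equation}
To see that this is possible, draw $N$ elements of the Singer set at random without replacement. The sum over the whole set has modulus $\sqrt q$, so the mean of $S_t$ has modulus $N\sqrt q/(q+1)\le\sqrt N$. By Hoeffding's inequality~\cite{hoeffding}, the real and imaginary parts each deviate from their means by more than $y$ with probability at most $2e^{-y^2/2N}$. For $y^2=2N\ln4Q$ these $2(Q-1)$ probabilities sum to less than one, and \eref{structure} holds for some choice.

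Write $u_t=u(k_t)$ and $p_t=\langle X,u_t\rangle$, with indices modulo $Q$. The $p_t$ are stationary with covariance $\rho_t=(|S_t|^2-N)/K$, so
\begin{equation}
\rho_0=1,\qquad|\rho_t|\le\rho_*:=\frac{9\ln4Q}{N-1}\qquad(t\ne0).
\end{equation}
Let $\delta=K/Q$. The relations \eref{orth} say that $\sum_tu_t=0$ and that $\delta\sum_tu_tu_t^{\sf T}$ is the identity. For a real sequence $f_t$ with average $\bar f$ over the comb we define
\begin{equation}
\fl \cF f=\delta\sum_tf_tu_t,\qquad(\Pi f)_t=\langle\cF f,u_t\rangle=\sum_{t'}w_{t-t'}f_{t'},\qquad w_t=\delta\rho_t .
\end{equation}
Then $\cF1=0$, $\cF p=X$ and $\cF\Pi=\cF$. Hence $\Pi$ is a projector, and $\Pi f$ has zero average. We also have
\begin{equation}\label{weights}
|w_t|\le\delta,\qquad\sum_tw_t^2=\delta,\qquad\sum_t|w_t|\le\sqrt{Q\delta}\le N .
\end{equation}

\subsubsection{Line intensities}

Set $A=1/(\delta\ln^4N)$ and $\Lambda=\ln A$. By \eref{range}, $\Lambda=(1+o(1))\ln(T/N^2)$. Let $\tau_A=(1+o(1))\sqrt{2\Lambda}$ be the level which a standard Gaussian $\xi$ exceeds with probability $1/A$. Define the step function $\phi(y)=A$ for $y>\tau_A$ and $\phi(y)=0$ otherwise. Its expansion in orthonormal Hermite polynomials is
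\begin{equation}
\phi=1+c_1h_1+c_2h_2+\psi,\qquad\psi=\sum_{m\ge3}c_mh_m,
\end{equation}
where $h_1(y)=y$ and $c_1=\EE[\xi\,|\,\xi>\tau_A]\ge\tau_A$. As in Bussgang's analysis of distorted Gaussian signals~\cite{bussgang}, the linear term reproduces the target. The other terms cause the error
\begin{equation}
v=\Pi\,[c_2h_2(p)+\psi(p)],
\end{equation}
in the sense that $\cF[\phi(p)-v]=c_1X$.

Let $\nu$ be the smallest even integer with $\nu\ge2\ln N$, and write $\|\cdot\|_\nu=(\EE|\cdot|^\nu)^{1/\nu}$. In section~\ref{error} we prove that
\begin{equation}\label{small}
\|v_t\|_\nu\le\eta/e\qquad\mbox{for some positive }\eta=o(1).
\end{equation}
With $b_t=(v_t-\eta)_+$ our spectrum is
\begin{equation}\label{optimal}
I_t=\frac{\sqrt K}{c_1Q}\Big\{\phi(p_t)+\big[\eta-v_t+b_t\big]+\big[K\bar b-(\Pi b)_t\big]\Big\}.
\end{equation}
The first square bracket is non-negative by the definition of $b_t$, and the second because $|w_t|\le K/Q$. The map $\cF$ annihilates constants and $b-\Pi b$. Thus $\sqrt K\sum_tI_tu_t=X$, and \eref{optimal} produces every target exactly.

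To find its cost we note that $b_t\le|v_t|^\nu/\eta^{\nu-1}$, so that $\EE\,b_t\le\eta e^{-\nu}\le\eta/N^2$. The sequences $v$ and $\Pi b$ have zero average, and $K+1\le N^2$. Therefore
\begin{equation}
\EE\sum_tI_t=\frac{\sqrt K}{c_1}\big[1+\eta+(K+1)\,\EE\,b_0\big]\le(1+2\eta)\frac{\sqrt K}{\tau_A},
\end{equation}
which is the upper half of \eref{resulttwo}. Since the matching lower bound holds with probability tending to one, for these traps $P_{\min}(G)$ is given by the right side of \eref{resulttwo} for all but a vanishing fraction of targets.

\subsubsection{Size of the correction}\label{error}

It remains to prove \eref{small}. By stationarity it suffices to treat $v_0=\sum_tw_t[c_2h_2(p_t)+\psi(p_t)]$. Moment bounds of this type go back to Taqqu~\cite{taqqu}, but we need one which tracks the growing step height $A$.

We use the Mehler operator $(\cM_\sigma f)(y)=\EE f(\sigma y+\sqrt{1-\sigma^2}\,\xi)$, which multiplies $h_m$ by $\sigma^m$. Nelson's hypercontractive inequality~\cite{nelson} for Gaussian norms reads
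\begin{equation}\label{hyper}
\|\cM_\sigma f\|_{\alpha'}\le\|f\|_\alpha\qquad\mbox{if }1<\alpha\le\alpha',\quad\sigma^2\le\frac{\alpha-1}{\alpha'-1}.
\end{equation}
It holds in any dimension and implies $\|f\|_\alpha\le(\alpha-1)\|f\|_2$ for $\alpha\ge2$ and polynomials of degree at most two. Since $\|\phi\|_\alpha=A^{1-1/\alpha}$, taking $\sigma^2=1/\Lambda$ gives
\begin{equation}\label{coeff}
\sum_{m\ge0}c_m^2\Lambda^{-m}\le\|\phi\|_{1+1/\Lambda}^2\le e^2,
\end{equation}
where $c_0=1$. In particular $|c_2|\le e\Lambda$.

We begin with the quadratic term. We have $\EE\,h_2(p_t)h_2(p_{t'})=\rho_{t-t'}^2$, and $w$ convolved with itself is $w$ because $\Pi$ is a projector. Using $\sum_t\delta\rho_t^2=1$ we find
\begin{equation}
\Big\|\sum_tw_th_2(p_t)\Big\|_2^2=\sum_tw_t\rho_t^2\le\delta+\rho_* .
\end{equation}
Its contribution to $\|v_0\|_\nu$ is thus at most $e\Lambda\nu\sqrt{\delta+\rho_*}$. This tends to zero, since $\delta=e^{-\Lambda}\ln^{-4}N$, $\Lambda\le N^{1/7}$ and $\rho_*=O(N^{-6/7})$.

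For the term with $\psi$ we set $\lambda^2=\nu\rho_*$ and $\sigma^2=\nu\lambda^2$, so that
\begin{equation}\label{sigma}
\sigma^2\Lambda=O(N^{-5/7}\ln^2N).
\end{equation}
Take $J\le\nu$ distinct indices $t_1,\dots,t_J$. The matrix with unit diagonal and off-diagonal entries $\rho_{t_i-t_{i'}}/\lambda^2$ is diagonally dominant, so it is the covariance of a Gaussian vector $Z$. The $p_{t_i}$ have the same joint distribution as $\lambda Z_i+\sqrt{1-\lambda^2}\,\xi_i$ with independent standard Gaussians $\xi_i$. Averaging over the $\xi_i$, and then applying H\"older's inequality and \eref{hyper}, gives
\begin{equation}\label{decouple}
\Big|\EE\prod_{i=1}^Jf_i(p_{t_i})\Big|\le\prod_{i=1}^J\|\cM_\lambda f_i\|_\nu\le\prod_{i=1}^J\|\cM_\sigma f_i\|_2 .
\end{equation}

Now expand $\EE[\sum_tw_t\psi(p_t)]^\nu$ and group the terms according to which of the $\nu$ indices coincide. There are at most $\nu^\nu$ such partitions. By \eref{decouple}, each contributes at most a product over its blocks, where a block of size $m$ gives the factor
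\begin{equation}
V_m=\|\cM_\sigma(\psi^m)\|_2\sum_t|w_t|^m .
\end{equation}
For $m=1$ we use that $\psi$ starts at Hermite degree three. Then \eref{weights}, \eref{coeff} and \eref{sigma} give
\begin{equation}
V_1\le eN(\sigma^2\Lambda)^{3/2}=O(N^{-1/14}\ln^3N).
\end{equation}
For $m\ge2$ put $\alpha=m(1+\sigma^2)$, which lies between $2$ and $2\nu$. The quadratic polynomial $\phi-\psi$ has $2$-norm at most $e\Lambda$ by \eref{coeff}. Its $\alpha$-norm is therefore at most $2e\nu\Lambda$, which is below $\sqrt A$ by \eref{range}. Hence $\|\psi\|_\alpha\le2A^{1-1/\alpha}$, and
\begin{equation}
\|\cM_\sigma(\psi^m)\|_2\le\|\psi\|_\alpha^m\le2^mA^{m-1+\sigma^2}\le e\,2^mA^{m-1}.
\end{equation}
From \eref{weights} we have $\sum_t|w_t|^m\le\delta^{m-1}$, so $V_m\le e\,2^m(\delta A)^{m-1}\le(4\sqrt{\delta A})^m$.

For large $N$ all blocks, including those of size one, thus obey $V_m\le(4/\ln^2N)^m$. We conclude that
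\begin{equation}
\Big\|\sum_tw_t\psi(p_t)\Big\|_\nu\le\frac{4\nu}{\ln^2N}\to0 .
\end{equation}
This proves \eref{small} and completes the derivation of \eref{resulttwo}.

\subsection{A guarantee for every target}

Structured targets need not behave like random ones. They can all be covered at a moderate cost once $T\ge Q:=q^3-1$ for a prime power $q\ge N$. By the Bose--Chowla theorem~\cite{bose} there are $q$ residues modulo $Q$ such that a sum of three of them, repetitions allowed, determines its summands. Their differences are then distinct as well, so we can use $N$ of them in \eref{design} and \eref{orth} still holds.

For a unit vector $Y$ write
\begin{equation}
y_t=\sqrt K\langle Y,u_t\rangle=\sum_{j\ne l}H_{jl}\,e^{ik_t(x_l-x_j)},
\end{equation}
where $H$ is Hermitian with zero diagonal and ${\rm tr}\,H^2=1$. Averages over the comb give $\bar y=0$ and $\overline{y^2}=1$. In $\overline{y^3}$ only terms survive whose three indices $l$ are a permutation of the three indices $j$. As the diagonal vanishes, these indices are distinct and the permutation is cyclic. Hence $\overline{y^3}=2\,{\rm tr}\,H^3\ge-2$. With $M=\max_ty_t>0$ we get
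\begin{equation}
0\le\overline{(M-y)(y+1/M)^2}=M-1/M-\overline{y^3},
\end{equation}
so $M\ge\sqrt2-1$. This holds in every direction $Y$, so the convex hull of the vectors $\sqrt Ku_t$ contains the ball of radius $\sqrt2-1$. By \eref{constraint},
\begin{equation}\label{worst}
P_{\min}(G)\le(2+\sqrt2)\Big(\sum_{j<l}|G_{jl}|^2\Big)^{1/2}\qquad\mbox{for every }G .
\end{equation}
A target with a single non-zero coupling needs $P\ge|G_{jl}|$, so only the constant can be improved in a bound of this form.

\section{Conclusions}

In the weak-coupling model of~\cite{hsr18}, one spatially uniform beam gives exact and independent control of all pair interactions. Neither negative intensities nor octave-spanning spectra are needed. Full control sets in at $BL\simeq2\pi N^2$, and in the range \eref{range} typical couplings cost a total intensity $N/\sqrt{2\ln(BL/N^2)}$ times their root-mean-square strength. No choice of traps or spectrum improves either leading constant.

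The second result also limits the simulators proposed in~\cite{hsr18,hsr21}. In a narrow band each particle scatters photons at a rate proportional to $P$. For dense random couplings of fixed strength and any $BL$ polynomial in $N$, this rate must grow at least as $N/\sqrt{\ln N}$.

Equation~\eref{resulttwo} is asymptotic, and our error terms decay slowly. For small systems the relevant statements are \eref{resultone}, \eref{linear}, \eref{lowerbound} and \eref{worst}, which hold at finite $N$. We have not determined the optimal intensity very close to the threshold. Multiple reflections, retardation and pump inhomogeneity lie outside the model, and will have to be included when long chains are designed for an experiment.

\end{document}
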